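\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\shT}{\mathcal{T}}
\newcommand{\foB}{\mathfrak{B}}
\newcommand{\foK}{\mathfrak{K}}
\newcommand{\foM}{\mathfrak{M}}
\newcommand{\foP}{\mathfrak{P}}
\newcommand{\Kbar}{\overline{\mathfrak{K}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\labelenumi}{(\roman{enumi})}

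\begin{document}

\title[Degenerate Kodaira surfaces]
{Degenerate Kodaira surfaces and their moduli: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Schr\"oer and Siebert on
irreducible $d$-semistable degenerations of primary Kodaira surfaces
and the resulting partial completion of the moduli space. One part of
the boundary turns out to consist of modular curves.
\end{abstract}

\maketitle

\section*{Introduction}

Among the compact complex surfaces with trivial canonical bundle, the
primary Kodaira surfaces are those without a K\"ahler metric. For K3
surfaces, the normal crossing degenerations were described by Kulikov
\cite{Ku}, and Friedman showed that $d$-semistability governs their
smoothing \cite{Fr}. Schr\"oer and Siebert carried out the same program
for irreducible degenerations of Kodaira surfaces \cite{SS}. Doi and
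Yotsutani later constructed smoothings in a differential geometric
sense, which need not form holomorphic families \cite{DY}. We know of
no second proof of the results of \cite{SS}.

By work of Borcea, the Kodaira surfaces of degree $d$ have moduli space
$\foK_d=\CC\times\Delta^*$ \cite{Bo}. The main result of \cite{SS}
describes the space $\Kbar$ obtained by adding the limits that are
irreducible, $d$-semistable, have normal crossings and satisfy
$K_X=0$. The normalization of a singular surface with these four
properties is a Hopf surface, an elliptic ruled surface or a rational
surface. There are two discrete invariants, the degree $e$ and the warp
$w$. The surface deforms to Kodaira surfaces exactly when $e>0$, and
their degree is $e/w$. The base of its semiuniversal deformation is
then a smooth surface in the first case, and a pair of smooth surfaces
crossing along a curve in the other two. The boundary of $\Kbar$
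consists of countably many smooth curves, along which $\Kbar$ is
modelled on the blowing-up of $(\infty,0)\in\PP^1\times\Delta$ minus
two points. We prove all of this in Propositions \ref{hopf},
\ref{ruled}, \ref{rational} and Theorems \ref{smoothing}, \ref{versal},
\ref{main}.

One assertion has to be corrected. In \cite{SS}, Proposition~6.1, the
boundary curves are listed as $\Delta^*$, $\CC$ and $\CC^*$. The curves
of the second kind are in fact the modular curves $Y_1(w)$, and $Y_1(w)$
is $\CC$ only for $w=1$. As a consequence, for $w>1$ the local model
holds at finitely many points of these curves only on the level of
deformation spaces. The topological space $\Kbar$ is not locally
Hausdorff at those points.

Three things shorten the proof. First, two logarithmic $1$-forms
uniformize the nonalgebraic surfaces directly, and $d$-semistability
becomes an identity $(\theta-1)^2=0$. Neither the structure theory of
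Hopf surfaces nor a finer classification in class VII is needed.
Second, all smoothings come from one line bundle on the Tate curve and
one small resolution. This replaces three toric constructions, their
auxiliary Galois coverings, and Nakano's contraction criterion. Third,
the equation of the semiuniversal base is read off over
$\CC[s,t]/(s^2,t^2)$, without obstruction spaces or Lie brackets.

No result of \cite{SS} is used in the proofs, but the three types, the
invariants $e,w$, and the idea of smoothing by quotients of toric
varieties are due to that paper. The last goes back to Tate and Mumford
\cite{AMRT}. That the loss of $d$-semistability obstructs smoothing is
Friedman's idea \cite{Fr}. Group actions obtained from a trivial
logarithmic tangent bundle were studied in general by Winkelmann
\cite{Wi}.

\medskip
There are seven sections. The first concerns smooth surfaces, and the
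second separates the singular ones into three types. Sections 3--5 give
a normal form for each type. Section 6 treats their deformations
together, and the last section describes the completed moduli space.

\section{Smooth Kodaira surfaces}

We start by fixing notation. Let $\Delta$ be the unit disk,
$\Delta^*=\Delta\setminus0$, and $\mu_n$ the group of $n$-th roots of
unity. For $q\in\Delta^*$ put $E_q=\CC^*/q^\ZZ$. Its $j$-invariant is
$j(q)=q^{-1}+744+\ldots$.

Let $B,E$ be elliptic curves. A principal $E$-bundle over $B$ has a
class $c\in H^2(B,\pi_1E)=\pi_1E$, and is called a \emph{Kodaira
surface} if $c\neq0$. Then there are unique $d>0$ and
$\alpha\in\Delta^*$ such that $E\simeq E_\alpha$, with $c$ equal to
$\pm d$ times the unit circle. One calls $d$ the \emph{degree}, and we
write $j=j(B)$.

Let $\foM$ be the set of isomorphism classes of compact complex spaces.
As in \cite{SS}, it carries the finest topology for which all
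everywhere versal families define continuous maps. Every compact
complex space $X$ has a semiuniversal deformation, whose base $V$ has
tangent space $T^1_X$ \cite{Gr}, and this family is versal at all
points near the origin \cite{Bi}. Hence every proper flat family
defines a continuous map to $\foM$, and $V\to\foM$ is open for small
$V$. The Kodaira surfaces of degree $d$ form an open set
$\foK_d\subset\foM$, and $(j,\alpha)$ identifies it with
$\CC\times\Delta^*$ \cite{Bo}. Put $\foK=\bigcup\foK_d$.

All our families are built from the two maps
\begin{equation}\label{maps}
\Phi(x,y)=(qx,\gamma x^ey),\qquad \Psi(x,y)=(\zeta x,py),
\end{equation}
where $e\geq0$ is an integer. They commute if and only if $\zeta^e=1$.
The quotient $L=(\CC^*\times\CC)/\langle\Phi\rangle$ is a line bundle
of degree $-e$ on $E_q$, and all such bundles arise as $\gamma$ runs
through $\CC^*$. A star will denote the complement of the zero section.

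\begin{lemma}\label{smooth}
Suppose $e>0$, the order $w$ of $\zeta$ divides $e$, and
$p^w\in\alpha^\ZZ$. Then
$(\CC^*\times E_\alpha)/\langle\Phi,\Psi\rangle$ is a Kodaira surface
of degree $e/w$ with invariants $(j(q^w),\alpha)$.
\end{lemma}

\begin{proof}
It is a principal $E_\alpha$-bundle over
$\CC^*/\langle q,\zeta\rangle\simeq E_{q^w}$. Its pullback under the
covering $E_q\to E_{q^w}$, of degree $w$, is $L^*/\alpha^\ZZ$. The class
of the latter is $-e$ times the unit circle.
\end{proof}

\section{Admissible surfaces}

The singular surfaces to be considered are the following.

\begin{definition}
A reduced compact complex surface $X$ with singular locus $D$ is
\emph{admissible} if it is irreducible, is locally of the form
$z_1\cdots z_k=0$ in $\CC^3$, has $K_X=0$, and is
\emph{$d$-semistable}. The last condition means that
$\shT^1_X=\mathcal{E}xt^1(\Omega^1_X,\O_X)$ is isomorphic to $\O_D$.
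\end{definition}

Let $X$ be a singular normal crossing surface, $\nu:S\to X$ its
normalization and $C=\nu^{-1}(D)$. On normalizations we have an
unramified double covering $\tilde C\to\tilde D$, with involution
$\iota$. One recovers $X$ by gluing $S$ along $\iota$. Let
$\Sigma\subset\tilde D$ be the preimage of the triple points. We need
three local facts, which can be read off from the equation
$z_1\cdots z_k=0$ (compare \cite{Fr}).

\smallskip
(a) Generators of $\omega_X$ correspond to generators $\omega$ of
$\omega_S(C)$ whose residue on $\tilde C$ changes sign under $\iota$.

(b) The dual $\shN$ of the invertible $\O_D$-module $\shT^1_X$ is
locally generated by $z_1\cdots z_k$. Its pullback to $\tilde D$ is the
product of the conormal bundles of the two sheets of $\tilde C$ with
$\O(-\Sigma)$. Its fiber at a triple point is spanned by the product of
coordinates on the three branches of $D$.

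(c) If $\tilde C\to\tilde D$ is a trivial covering, the difference of
the restrictions to the two sheets gives an exact sequence of
$\O_X$-modules
\begin{equation}\label{theta}
0\lra\Theta_X\lra\Theta_S(-\log C)\lra
\Theta_{\tilde D}(-\log\Sigma)\lra0.
\end{equation}

\begin{proposition}\label{types}
A singular admissible surface is of one of the following types.
\begin{enumerate}
\item Hopf type: $b_1(S)=h^1(\O_S)=1$, $b_2(S)=0$, and $C$ consists of
two disjoint elliptic curves, interchanged by $\iota$.
\item Ruled type: $S$ is a $\PP^1$-bundle over an elliptic curve, and
$C$ consists of two disjoint sections, interchanged by $\iota$.
\item Rational type: $S$ is rational with $K_S^2=6$, and $C$ is a
hexagon of rational curves whose opposite sides are interchanged by
$\iota$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (a) we have $K_S=-C$, so each connected component of $C$ is an
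elliptic curve or a cycle of rational curves. No component of
$\tilde C$ is preserved by $\iota$. Indeed, an involution of $\PP^1$ has
fixed points, and so does an involution of an elliptic curve that
changes the sign of a nonzero $1$-form.

Let $n$ be the number of triple points and $h=h^1(\O_S)$. Then $C$ has
$3n$ nodes and $\Sigma$ has $3n$ points. By (b) the normal bundle of
$\tilde C$ has total degree $-3n$, so
\[
K_S^2=C^2=-3n+2\cdot3n=3n.
\]
The sequence $0\to\omega_S\to\O_S\to\O_C\to0$ shows that $C$ has at
most $1+h$ connected components. All plurigenera of $S$ vanish. By the
Enriques--Kodaira classification (\cite{BPV}, Chap.~VI) there are three
cases: $S$ is rational, with $h=0$ and $K_S^2\leq9$; or $S$ is ruled
over a curve of genus $h>0$, and $K_S^2\leq8(1-h)$ with equality only
for $\PP^1$-bundles; or $b_1=h=1$ and $K_S^2=-b_2$.

Suppose $n=0$. Then $C$ consists of an even number of disjoint elliptic
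curves, so $h\geq1$. Now $K_S^2=0$ forces $h=1$, and there are two
curves. This gives (i) or (ii); in the ruled case the curves are
sections because $C$ has degree $2$ on the fibers.

Suppose $n>0$. Then $S$ is rational and $C$ is a single cycle. Its
length $3n$ is even and at most $9$, so it is a hexagon
$C_0,\ldots,C_5$. The residue of $\omega$ on a side has opposite
residues at the two ends. This orients the hexagon, and $\iota$
reverses the orientation. So the initial corner of $C_i$ is glued to
that of $C_{\iota(i)+1}$, and all cycles of the permutation
$i\mapsto\iota(i)+1$ have length three. Pairing adjacent sides would
give a fixed point. Up to rotation this leaves the pairing of opposite
sides and the pairing $(03)(15)(24)$. The latter gives the cycle
$2\mapsto5\mapsto2$.
\end{proof}

\section{Hopf surfaces}

We first write down the models. Let $e>0$, $\alpha\in\Delta^*$, and let
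$p\in E_\alpha$ be a point whose order $w$ divides $e$. Put
$\zeta=\exp(2\pi i/w)$. The functions
\begin{equation}\label{xy}
x=z_2/z_1,\qquad y=z_1^e,\qquad y'=x^ey=z_2^e
\end{equation}
identify $(\CC^2\setminus0)/\mu_e$ with $\O_{\PP^1}(-e)^*$. Divide this
by $y\mapsto\alpha y$ and by $\Psi$, which acts freely on the quotient,
and glue the curves $x=0$ and $x=\infty$ by $y=y'$. Call the result
$H(e,\alpha,p)$, of \emph{degree} $e$ and \emph{warp} $w$. It is
admissible: the form $dx/x\wedge dy/y$ satisfies (a), and
$x\otimes x^{-1}$ generates $\shN$. Its normalization is a Hopf surface
with diagonal fundamental group.

\begin{proposition}\label{hopf}
Every admissible surface of Hopf type is some $H(e,\alpha,p)$. The
triple $(e,\alpha,p)$ is unique up to replacing $p$ by $p^{-1}$.
\end{proposition}

\begin{proof}
Write $C=C_1\cup C_2$.

\emph{Step 1: a logarithmic frame.} The Fr\"olicher spectral sequence
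of a compact surface degenerates (\cite{BPV}, Chap.~IV.2), so
$H^0(\Omega^1_S)=H^1(\Omega^1_S)=0$. By the residue sequence there is a
unique section $\eta_i$ of $\Omega^1_S(\log C_i)$ with residue $1$. It
is closed, since
\[
H^0(\omega_S(C_i))=H^0(\O_S(-C_{3-i}))=0.
\]
By duality the same vanishing gives $H^2(\O_S(-C_1))=0$. So the
restriction of one-dimensional spaces
\begin{equation}\label{restriction}
H^1(\O_S)\lra H^1(\O_{C_1})
\end{equation}
is bijective. Since $H^1(S,\RR)$ injects into $H^1(\O_S)$, it injects
into $H^1(C_1,\RR)$.

Put $z_i=\exp\int\eta_i$. These are multivalued holomorphic functions,
defined up to constant factors, and $z_i$ has divisor $C_i$. The
monodromy of $\log|z_2|$ is a class in $H^1(S,\RR)$. It is nonzero by
the maximum principle, so $\eta_2|_{C_1}\neq0$. This form is the
residue of $\eta_1\wedge\eta_2$ along $C_1$. Hence $\eta_1\wedge\eta_2$
is a nonzero multiple of $\omega$. It follows that $\eta_1,\eta_2$ is a
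frame of $\Omega^1_S(\log C)$, and that $z_1,z_2$ are local coordinates
everywhere.

\emph{Step 2: uniformization.} The dual frame consists of the commuting
fields $\xi_i=z_i\,\partial/\partial z_i$. The flow of $\xi_i$ at time
$2\pi i$ is the identity near a point of $C_i$, hence on all of $S$. So
$T=(\CC^*)^2$ acts on $S$. The orbits are $S\setminus C$, $C_1$ and
$C_2$, and an orbit map $f:T\to S\setminus C$ has discrete stabilizer
$G\subset T$.

Take a chart $(z_1,z_2)$ at a point of $C_i$, with image a bidisk $U$.
On the connected set $U\cap T$, both $f$ and the inverse of the chart
carry $z_k\,\partial/\partial z_k$ to $\xi_k$ for $k=1,2$. After
rescaling the chart they agree at one point, hence everywhere. By
equivariance $f$ extends to a surjective local isomorphism
$\CC^2\setminus0\to S$. If $f(z)=f(z')$, there is a local isomorphism
over $S$ sending $z$ to $z'$. On $T$ it is multiplication by a
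continuous $G$-valued function, which is constant near $z$. Thus the
fibers of $f$ are the $G$-orbits. The action is free because $f$ is
locally injective, and $S=(\CC^2\setminus0)/G$.

\emph{Step 3: the gluing.} By freeness on the axes, the projections of
$G$ onto its images $G_1,G_2\subset\CC^*$ are bijective. We have
$C_2=\CC^*/G_1$ and $C_1=\CC^*/G_2$. By (a), the gluing identifies
$dz_1/z_1$ on $C_2$ with $dz_2/z_2$ on $C_1$. Comparing periods gives
$G_1=G_2=:\Gamma$, and after rescaling $z_2$ the gluing is
$(z,0)\sim(0,z)$. Hence
\[
G=\{(g,\theta g)\mid g\in\Gamma\}
\]
for an automorphism $\theta$ of the discrete cocompact subgroup
$\Gamma\subset\CC^*$. On $\Gamma$ modulo torsion, which is $\ZZ$, it
acts as $\pm1$. The sign is $+$, since otherwise $|z_1z_2|$ would be an
unbounded continuous function on $S$. So $\chi(g)=\theta(g)/g$ defines
a homomorphism from $\Gamma$ to its finite torsion subgroup.

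The two normal bundles on $\CC^*/\Gamma$ belong to the characters
$\theta$ and $\theta^{-1}$, the inverse automorphism. So
$d$-semistability gives a holomorphic function $F\neq0$ on $\CC^*$ with
$F(gz)=\theta(g)\theta^{-1}(g)F(z)$. A nonzero Laurent coefficient shows
that $\theta(g)\theta^{-1}(g)=g^k$ for some $k$, and absolute values
give $k=2$. This says $\chi\circ\theta^{-1}=\chi$, that is,
$\chi\circ\chi=1$.

Write $\chi(\Gamma)=\mu_w$ and $\ker\chi=\mu_e\times a^\ZZ$ with
$|a|<1$. Then $\chi\circ\chi=1$ means $w\mid e$. Choose $g$ with
$\chi(g)=\zeta=\exp(2\pi i/w)$, and put $\alpha=a^e$, $p=g^e$. The
$e$-th power map identifies $\CC^*/\ker\chi$ with $E_\alpha$, so
$p\in E_\alpha$ is well defined and has order $w$. The group $G$ is
generated by the scalars in $\ker\chi$ and by $(g,\zeta g)$. In the
coordinates \eqref{xy} this exhibits $X$ as $H(e,\alpha,p)$.

Finally, the forms $\eta_i$, and with them $G$ and $(e,\alpha,p)$,
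depend only on the numbering of $C_1,C_2$. On the model they are
$dz_i/z_i$, so we recover the given triple. Changing the numbering
replaces $(g,\zeta g)$ by $(\zeta^{-1}g^{-1},g^{-1})$, hence $p$ by
$p^{-1}$.
\end{proof}

We use the same symbol for a tangent vector to a parameter space and
for its Kodaira--Spencer class. When $\alpha$ moves, $p$ is understood
to follow it.

\begin{lemma}\label{tangent hopf}
For $X=H(e,\alpha,p)$, the class $\partial_\alpha$ is a basis of
$H^1(\Theta_X)$.
\end{lemma}

\begin{proof}
The middle term of \eqref{theta} is free on $\xi_1,\xi_2$. On the
summand $\O_S\xi_2$ the right hand map is, up to sign, the restriction
$\O_S\to\O_{C_1}$. This is bijective on $H^0$, and on $H^1$ by
\eqref{restriction}. Hence $h^1(\Theta_X)=2-1=1$. The image of
$\partial_\alpha$ in $H^1(\Theta_D)$ is nonzero, because the period of
$D=E_\alpha/\langle p\rangle$ moves with nonzero speed.
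\end{proof}

\section{Elliptic ruled surfaces}

Complete the line bundle $L\to B=E_q$ of Section~1 by a section
$y=\infty$. For $\zeta\in\CC^*$, glue the point $x$ of this section to
the point $\zeta x$ of the section $y=0$. Call the result
$R(e,q,\gamma,\zeta)$. Its \emph{degree} is $e$, and its \emph{warp}
$w$ is the order of $\zeta$ in $B$.

\begin{proposition}\label{ruled}
Every admissible surface of ruled type is some $R(e,q,\gamma,\zeta)$.
Such a surface always has $K_X=0$, and the class of $\shT^1_X$ in
$\Pic^0(B)=B$ is $\zeta^{\pm e}$. For fixed $e>0$, the isomorphism
classes of admissible ones correspond to those of pairs $(B,\zeta)$
consisting of an elliptic curve and a point of order $w\mid e$.
\end{proposition}

\begin{proof}
A $\PP^1$-bundle with two disjoint sections is the completion of a line
bundle of degree $-e\leq0$. The form $\omega=dx/x\wedge dy/y$ has
residues $\mp dx/x$. So (a) holds exactly if the gluing is a translation
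$t_\zeta$. By (b), $\shT^1_X$ is $L\otimes t_\zeta^*L^{-1}$ up to
duality and translation. By the theorem of the square this is the point
$\zeta^{\pm e}$.

Let $e>0$. An isomorphism preserves the negative section and the
gluing, hence the pair $(B,\zeta)$. Conversely, the pair determines $X$,
because all line bundles of degree $-e$ on $B$ are translates of each
other.
\end{proof}

For $e>0$ we rescale $x$ so that $\gamma=1$. The group
$\mathrm{SL}_2(\ZZ)$ is transitive on the elements of order $w$ in
$(\ZZ/w\ZZ)^2$. So in the admissible case we may, and will, choose $q$
such that $\zeta=\exp(2\pi i/w)$.

\begin{lemma}\label{tangent ruled}
The classes $\partial_q,\partial_\zeta$, together with
$\partial_\gamma$ if $e=0$, form a basis of $H^1(\Theta_X)$.
\end{lemma}

\begin{proof}
The sheaf $\Theta_S(-\log C)$ is the pullback of the Atiyah bundle $A$
of $L$, and has the same cohomology. There is an extension
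$0\to\O_B\to A\to\Theta_B\to0$, whose connecting map
$H^0(\Theta_B)\to H^1(\O_B)$ is given by $c_1(L)$. Hence $H^1(A)$, the
space of first order deformations of $(B,L)$, has basis $\partial_q$ if
$e>0$, and $\partial_q,\partial_\gamma$ if $e=0$. Vector fields on $B$
are translation invariant, so the right hand map in \eqref{theta} is
zero on $H^0$. We get an exact sequence
$0\to H^0(\Theta_D)\to H^1(\Theta_X)\to H^1(A)$. Its first term consists
of the infinitesimal changes of the gluing, and is spanned by
$\partial_\zeta$.
\end{proof}

\section{Rational surfaces}

Consider the Hirzebruch surface of degree $e\geq0$, with base coordinate
$x$, fiber coordinate $y$ over $x\neq\infty$, and fiber coordinate
$y'=\gamma x^ey$ over $x\neq0$. Blow up the corners $x=y=0$ and
$x=y'=\infty$, with exceptional curves $C_1$ and $C_4$. They form a
hexagon with the strict transforms $C_0$, $C_2$, $C_3$, $C_5$ of $y=0$,
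$x=0$, $y=\infty$, $x=\infty$. Glue opposite sides by
\begin{equation}\label{gluing}
a:=x|_{C_0}=\zeta x|_{C_3},\qquad
b:=y|_{C_2}=y'|_{C_5},\qquad
c:=\frac yx\Big|_{C_1}=\lambda\frac{y'}x\Big|_{C_4}.
\end{equation}
Call the result $Q(e,\lambda,\gamma,\zeta)$, where
$\lambda,\gamma,\zeta\in\CC^*$. Its \emph{degree} is $e$, and its
\emph{warp} $w$ is the order of $\zeta$. It has normal crossings, with
two triple points $P,P'$. The following table lists coordinates on $S$
at the six corners, and the functions they induce on the branches of
$D$. The corners on the left lie over $P$, the others over $P'$.
\[
\begin{array}{ll@{\qquad}ll}
C_0\cap C_1:&(x,\frac yx)=(a,c)&
C_1\cap C_2:&(\frac xy,y)=(\frac1c,b)\\[3pt]
C_2\cap C_3:&(x,\frac1y)=(\frac a\zeta,\frac1b)&
C_3\cap C_4:&(\frac1x,\frac x{y'})=(\frac\zeta a,\frac\lambda c)\\[3pt]
C_4\cap C_5:&(\frac{y'}x,\frac1{y'})=(\frac c\lambda,\frac1b)&
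C_5\cap C_0:&(\frac1x,y')=(\frac1a,b)
\end{array}
\]
Let $D_i\subset D$ be the image of $C_i$.

\begin{proposition}\label{rational}
Every admissible surface of rational type is some
$Q(e,\lambda,\gamma,\zeta)$. Such a surface always has $K_X=0$. The
class of $\shT^1_X$ in $\Pic^0(D_0\cup D_2)=\CC^*$ is $\zeta^{\pm e}$,
and $X$ is admissible if and only if $\zeta^e=1$. For $e>0$, a complete
set of invariants is $(e,\lambda,\{\zeta,\zeta^{-1}\})$.
\end{proposition}

\begin{proof}
Let $X$ be admissible of rational type, and put $n_i=C_i^2+1$. By (b)
we have $n_{i+3}=-n_i$. Since $S$ has Picard number $4$, there is a
nontrivial relation $\sum v_iC_i\equiv0$ with $v_0=0$. Intersecting
with $C_i$ gives $v_{i-1}+v_{i+1}=(1-n_i)v_i$. So we may assume $v_1=1$,
and then $v_5=-1$. Going around the hexagon in the two directions gives
\[
(1-n_1)(1-n_2)-1=v_3=1-(1+n_1)(1+n_2),
\]
that is, $n_1n_2=0$. By cyclic symmetry at most one of $n_0,n_1,n_2$ is
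nonzero. After renumbering, the self-intersections are
$(-e-1,-1,-1,e-1,-1,-1)$ with $e\geq0$. Contracting $C_1$ and $C_4$
gives a Hirzebruch surface with two fibers $C_2,C_5$ and two disjoint
sections $C_0,C_3$. So $(S,C)$ is the pair described above, and we may
take $\omega=dx/x\wedge dy/y$. Condition (a) says that the logarithmic
differentials of the functions paired in \eqref{gluing} agree. Thus the
gluings satisfying (a) are exactly those in \eqref{gluing}.

By (b), the fibers of $\shN$ at $P$ and $P'$ are spanned by
$\varepsilon=ac/b$ and $\varepsilon'=b/(ac)$. On each $D_i$ we write
down a product of conormal vectors, and evaluate it at $P$ and $P'$
with the table above:
\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
D_0:&y|_{C_0}\otimes y^{-1}|_{C_3}&\varepsilon&
\lambda\zeta^{1-e}\varepsilon'\\[2pt]
D_1:&x|_{C_1}\otimes x^{-1}|_{C_4}&\lambda^{-1}\varepsilon&
\zeta\varepsilon'\\[2pt]
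D_2:&x|_{C_2}\otimes x^{-1}|_{C_5}&(\lambda\zeta)^{-1}\varepsilon&
\varepsilon'
\end{array}
\]
For instance, at $P'$ the factors in the first row are
$\gamma^{-1}ba^{-e}$ and $\gamma(a/\zeta)^{e-1}\lambda/c$. Each row is a
generator of $\shN|_{D_i}$, and the ratios of the two coefficients are
$\lambda\zeta^{1-e}$, $\lambda\zeta$, $\lambda\zeta$. This proves the
assertions on $\shT^1_X$.

Let $e>0$. Then $C_0$ is the only side with self-intersection below
$-1$, so the numbering is unique up to the reflection $i\mapsto-i$. The
numbering determines $x$ and $y$ up to constant factors, through their
divisors. Rescaling them fixes $\lambda,\zeta$ and changes $\gamma$ by
an arbitrary $e$-th power. The reflection replaces $(x,y,y')$ by
$(1/x,\,y'/x,\,y/(\lambda x))$. By \eqref{gluing} it fixes $\lambda$ and
inverts $\zeta$.
\end{proof}

Again we put $\gamma=1$ if $e>0$.

\begin{lemma}\label{tangent rational}
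The classes $\partial_\lambda,\partial_\zeta$, together with
$\partial_\gamma$ if $e=0$, form a basis of $H^1(\Theta_X)$.
\end{lemma}

\begin{proof}
The middle term of \eqref{theta} is free on $x\partial_x,y\partial_y$,
and $H^1(\O_S)=0$. The sections of the last term are the infinitesimal
changes of the gluing, with basis
$\partial_\lambda,\partial_\gamma,\partial_\zeta$. So $H^1(\Theta_X)$ is
the quotient of this space by the infinitesimal rescalings of $x,y$. As
we just saw, these span the multiples of $e\,\partial_\gamma$.
\end{proof}

\section{Smoothings and versal deformations}

From now on the three types are treated together. Each has a
\emph{modulus} $m$ and will have a \emph{smoothing parameter} $t$, as
follows.
\begin{equation}\label{table}
\begin{array}{l|c|c|l}
X&m&t&\text{invariants of the smoothing}\\ \hline
H(e,\alpha,p)&\alpha&q&(j(q^w),\alpha)\\
R(e,q,\gamma,\zeta)&q&p&(j(q^w),p^w)\\
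Q(e,\lambda,\gamma,\zeta)&\lambda&q&(j(q^w),\lambda^wq^w)
\end{array}
\end{equation}

\begin{theorem}\label{smoothing}
Let $X$ be a singular admissible surface. Vary $m$, and if $e=0$ also
$\gamma$ and $\zeta$. The resulting family is the part $t=0$ of a
proper flat family over a smooth germ $V_1$ with one more coordinate
$t$, locally of the form $z_1\cdots z_k=t$. The fibers with $t\neq0$ are
tori if $e=0$. If $e>0$ they are Kodaira surfaces of degree $e/w$ with
the invariants \eqref{table}.
\end{theorem}

\begin{proof}
Recall the Tate curve (\cite{AMRT}, Chap.~I.4). Let $W$ be the part
$|q|<1$ of the toric surface with charts $U_k$, $k\in\ZZ$, and
coordinates
\[
u_k=x/q^k,\qquad v_k=q^{k+1}/x,\qquad u_kv_k=q.
\]
Its fiber over $q=0$ is an infinite chain of projective lines. The map
$x\mapsto qx$ sends $U_{k-1}$ to $U_k$, and generates a free and
properly discontinuous action. The quotient $\shE$ is proper over
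$\Delta$, with fibers $E_q$ and a rational curve with one node.

Put $y_k=y\circ\Phi^{-k}$. Then $y_{k-1}=\gamma u_k^ey_k$, and $u_k$ is
a unit on $U_{k-1}\cap U_k$. So the $y_k$ are fiber coordinates of a
line bundle on $W$, which descends via $\Phi$ to a line bundle $\shL$
on $\shE$. On $E_q$ this is $L$. On the nodal curve it is
$\O_{\PP^1}(-e)$, with the fibers over $0$ and $\infty$ glued by
$y=y'$. Since $\zeta^e=1$, the map $\sigma(x,y)=(\zeta x,y)$ commutes
with $\Phi$ and acts on $\shL$.

\emph{Hopf type.} Take $\shL^*/\alpha^\ZZ$, an $E_\alpha$-bundle over
$\shE$, and divide by $\Psi$. This map has order $w$. It acts freely,
because it does so on $\shE$ away from the node, and is translation by
$p$ over the node. The fiber over $q=0$ is $H(e,\alpha,p)$.

\emph{Ruled type.} Let $W'$ be a second copy of $W$, with $(y,p)$ in
place of $(x,q)$. The group $\CC^*$ acts on it by scaling $y$. Let
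$N\to\shE$ be the bundle with fiber $W'$ associated with $\shL^*$. Then
$\Psi$ acts on $N$. We check that the quotient is a proper family near
$p=0$.

Restrict to a compact set of parameters. Since $y:W'\to\PP^1$ is
holomorphic, a hermitian norm on $\shL$ defines a continuous function
$r=\|y\|:N\to[0,\infty]$. As $\sigma$ changes the norm by a bounded
factor, we have $r\circ\Psi\leq r/2$ for small $p$. Moreover $\Psi$
shifts the charts of $W'$. So on a compact set, $r\circ\Psi^n$ is finite
for $n\gg0$ and positive for $n\ll0$. It therefore tends uniformly to
$0$ as $n\to\infty$, and to $\infty$ as $n\to-\infty$. Hence the action
of $\ZZ$ is properly discontinuous, and so free. Every orbit meets the
set $\{r\circ\Psi\leq1\leq r\}$. This set is compact, being defined by
bounds on the coordinates $py$ and $1/y$ of one chart of $W'$.

For $q\neq0$ the family $N/\langle\Psi\rangle$ has local equation
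$z_1z_2=p$. Over $p=0$, the map $\Psi$ sends the point $x$ of the
section $y=\infty$ to the point $\zeta x$ of the section $y=0$. So this
fiber is $R(e,q,\gamma,\zeta)$.

\emph{Rational type.} In the same family substitute $p=\zeta\lambda q$.
The fiber over $q=0$ is the Hirzebruch surface of degree $e$ with the
first two gluings in \eqref{gluing}. Its four corners meet in one
point, and elsewhere the family has the required local form. At this
point we have coordinates $(u,v,u',v')=(x,q/x,y,p/y)$ and the equation
\[
u'v'=\zeta\lambda uv.
\]
Take the small resolution given by the closure of the graph of
\[
c=u'/u=\zeta\lambda v/v'.
\]
It has two charts, in which $q=ucv'/(\zeta\lambda)$ and $q=u'vc^{-1}$.
On the central fiber it blows up the $(u,u')$-plane and the
$(v,v')$-plane, and identifies the two exceptional curves via $c$. The
first plane is the corner $x=y=0$, and there $c=y/x$. The second is the
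image under $\Phi\Psi$ of the corner $x=y'=\infty$. There
$(v,v')=(1/(\zeta x),1/y')$, so $c=\lambda y'/x$. Hence the new central
fiber is $Q(e,\lambda,\gamma,\zeta)$.

For $e>0$, Lemma~\ref{smooth} identifies the smooth fibers, with
$\alpha=p^w$ in the last two cases. For $e=0$ they are compact
quotients of $(\CC^*)^2$ by discrete subgroups, hence tori.
\end{proof}

For $X$ of ruled or rational type and $e>0$, let $V_2$ be the base of
the locally trivial deformation obtained by varying $m$ and $\zeta$.

\begin{theorem}\label{versal}
Let $X$ be a singular admissible surface, and $V$ the base of its
semiuniversal deformation.
\begin{enumerate}
\item If $X$ is of Hopf type, or if $e=0$, then $V=V_1$. It is smooth
of dimension $2$ or $4$ respectively, and the locally trivial
deformations form the divisor $t=0$.
\item Otherwise $V=V_1\cup V_2$ is the union of two coordinate planes
in $(\CC^3,0)$. The locally trivial deformations form $V_2$, and the
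$d$-semistable ones among them form the curve $V_1\cap V_2$, which is
the curve $t=0$ in $V_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Embed $V$ in its tangent space $T^1_X$. Since $D$ is connected, the
local-to-global sequence for Ext reads
\[
0\lra H^1(\Theta_X)\lra T^1_X\lra H^0(\shT^1_X)=\CC.
\]
The local equation in Theorem~\ref{smoothing} shows that $\partial_t$
maps to a generator. So $\partial_t$ and the classes in Lemmas
\ref{tangent hopf}, \ref{tangent ruled}, \ref{tangent rational} form a
basis of $T^1_X$. In case (i), the classifying map
$V_1\to V\subset T^1_X$ thus has bijective differential, and we are
done.

In case (ii), the classifying maps embed $V_1$ and $V_2$ as transversal
surfaces in the three-dimensional space $T^1_X$. Choose local
coordinates $(m,s,t)$ on it with $V_1=\{s=0\}$, $V_2=\{t=0\}$, and
$\partial_s=\partial_\zeta$ at the origin. The ideal $I$ of $V$ lies in
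$(st)$. Suppose $I\neq(st)$. Then
\[
I\subset st\cdot(m,s,t)\subset(m,s^2,t^2).
\]
So $V$ contains $\Spec A[t]/(t^2)$, where $A=\CC[s]/(s^2)$. The family
over $A$ is the locally trivial deformation $X_A$ in the direction
$\partial_\zeta$, and the family over $A[t]/(t^2)$ is a first order
deformation of $X_A/A$. It has local equations $z_1\cdots z_k=tF$, and
the functions $F$ define a global section of the invertible sheaf
$\shT^1_{X_A/A}$ on $D\times\Spec A$. Modulo $s$ this section is the
image of $\partial_t$, which vanishes nowhere. Hence $\shT^1_{X_A/A}$
is trivial. But by Propositions \ref{ruled} and \ref{rational}, the
class of $\shT^1$ in $\Pic^0(B)$ or $\Pic^0(D_0\cup D_2)$ is
$\zeta^{\pm e}$, whose derivative in $\zeta$ is nonzero. This
contradiction shows $I=(st)$.

The smooth curve $V_1\cap V_2$ has singular fibers. So it is the curve
$t=0$ of the original family $V_1$, and all fibers outside $V_2$ are
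smooth. The fibers over $V_1\cap V_2$ are $d$-semistable. In $V_2$ this
condition defines the smooth curve on which $\zeta$ is constant, so the
two curves coincide.
\end{proof}

\section{The boundary of the moduli space}

We can now put the pieces together. Let $\Kbar$ and $\Kbar_d$ be the
sets of admissible surfaces in the closures of $\foK$ and $\foK_d$ in
$\foM$, and put $\foB=\Kbar\setminus\foK$. A smooth surface in $\Kbar$
is diffeomorphic to a Kodaira surface and has $K_X=0$, so it lies in
$\foK$. By Theorems \ref{smoothing} and \ref{versal}, $\foB$ consists
of the singular admissible surfaces with $e>0$, and such a surface lies
in $\Kbar_d$ exactly for $d=e/w$.

Let $\foP$ be the blowing-up of $(\infty,0)\in\PP^1\times\Delta$,
without the two points where the exceptional curve meets the strict
transforms of the axes. The complement of $\CC\times\Delta^*$ in $\foP$
consists of three disjoint curves: $\{\infty\}\times\Delta^*$,
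$\CC\times\{0\}$, and an exceptional $\CC^*$ with coordinate $j\alpha$.
Extend $(j,\alpha)$ to a map $\rho:\Kbar_d\to\foP$ by
\[
H(e,\alpha,p)\mapsto(\infty,\alpha),\qquad
R(e,q,1,\zeta)\mapsto\big(j(B/\langle\zeta\rangle),0\big),\qquad
Q(e,\lambda,1,\zeta)\mapsto\lambda^w\in\CC^*.
\]
This is well defined by Propositions \ref{hopf}, \ref{ruled} and
\ref{rational}. Recall that the modular curve $Y_1(w)$, the quotient of
the upper half plane by $\Gamma_1(w)$, classifies elliptic curves with
a point of order $w$ (\cite{DS}, Sect.~1.5).

\begin{theorem}\label{main}
The space $\Kbar$ is the disjoint union of the open subsets $\Kbar_d$,
and the following holds.
\begin{enumerate}
\item The boundary $\foB$ is a countable disjoint union of smooth
connected curves $Z$, each open in $\foB$. They are isomorphic to
$\Delta^*$ for Hopf type, to $Y_1(w)$ for ruled type and warp $w$, and
to $\CC^*$ for rational type.
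\item Near each point of $\foB$, the space $\Kbar$ is an open quotient
of the smooth surface $V_1$, and the preimage of $\foB$ is a smooth
curve.
\item The map $\rho:\Kbar_d\to\foP$ is continuous and open. It induces
a finite map from each $Z$ onto the corresponding boundary curve of
$\foP$. Ramification can occur only for ruled type with $w>1$, over
$j=0$ and $j=1728$.
\item Away from these ramification points $\rho$ is a local
homeomorphism. A ramification point has no Hausdorff neighborhood.
\item The union of $\foK_d$ with the boundary curves of warp $1$ is
open, and $\rho$ maps it homeomorphically onto $\foP$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $[X]\in\foB$. By Theorem~\ref{versal}, the preimage of $\Kbar$
under the continuous open map $V\to\foM$ is $V_1$. So the images of the
neighborhoods of $0\in V_1$ form a neighborhood basis of $[X]$ in
$\Kbar$. This proves the first sentence and (ii). It also shows that
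the neighborhoods of $[X]$ in $\foB$ are obtained by moving the modulus
$m$. Hence the topology of $\foB$ is the one given by the parameters of
our normal forms.

Fix $e$ and $w$. For Hopf type, the pairs $(\alpha,p^{\pm1})$ form a
finite unramified covering of $\Delta^*$, and each connected component
of such a covering is again a punctured disk. For ruled type, the pairs
$(B,\zeta)$ form $Y_1(w)$. Here $\rho$ is the finite map induced by
$q\mapsto j(q^w)$, which is locally injective wherever its value is not
$0$ or $1728$. For rational type, each pair $\{\zeta,\zeta^{-1}\}$ gives
a copy of $\CC^*$, on which $\rho$ is $\lambda\mapsto\lambda^w$. For
$w=1$ there is one curve of each type, and the three maps are
bijective. This proves (i), and (iii) apart from its first sentence.

By \eqref{table}, the composition $V_1\to\Kbar_d\to\foP$ is given in
the three cases by
\[
(\alpha,1/j)=\Big(\alpha,\frac1{j(q^w)}\Big),\quad
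(j,\alpha)=\big(j(q^w),p^w\big),\quad
(j\alpha,1/j)=\Big(\lambda^wq^wj(q^w),\frac1{j(q^w)}\Big).
\]
These formulas are valid at $t=0$ as well, because $qj(q)$ is
holomorphic with value $1$ at $q=0$. They define holomorphic maps of
surfaces with discrete fibers, which are open. So $\rho$ is continuous
and open at $[X]$. On $\foK_d$ it is a homeomorphism onto
$\CC\times\Delta^*$, and it sends $\foB$ to the complement. This
completes (iii), and gives (v).

It also follows that $\rho$ is injective near a point of $Z$ whenever
$\rho|_Z$ is, and then it is a local homeomorphism there. On the other
hand, every neighborhood of a ramification point contains two points of
$Z$ with the same image. Any neighborhoods of these two points have
images that meet in $\CC\times\Delta^*$. So the neighborhoods meet in
$\foK_d$. This proves (iv).
\end{proof}

\begin{remark}
For $w>1$ the curve $Y_1(w)$ has at least two cusps (\cite{DS},
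Sect.~3.8), so it is not homeomorphic to $\CC$. For example
$Y_1(2)\simeq\CC^*$, and $Y_1(11)$ has genus one. Its finite map to the
simply connected curve $\CC$ must then ramify. So the corrections to
\cite{SS} in (i) and (iv) are needed for every $w>1$.
\end{remark}

\end{document}
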